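\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{From gluonic spots to the Froissart disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-scale model attributes the rise of hadronic cross sections to gluons confined in spots of radius $r_0=0.3$~fm. Its $\ln^2s$ asymptotics rests on an assumed iteration of one-gluon radiation and on an eikonal prescription. We keep the light-cone wave function of the model and drop both assumptions by inserting it into the JIMWLK equation, defined on a transverse lattice of arbitrary spacing. For three colors, with no mean-field or Gaussian approximation, we prove that the total cross section is bounded above and below by constant multiples of $\ln^2s$. Such growth had been seen numerically and argued for heuristically. At large $N_c$ we determine the coefficient exactly in terms of the linear evolution. The target becomes a universal black disk whose edge is the zero of the Legendre transform of the Pomeron trajectory. The Balitsky--Kovchegov equation gives the same coefficient as the JIMWLK equation with $s\to\infty$ taken before $N_c\to\infty$. On fine lattices the speed of the edge stays finite and exceeds $0.87\,r_0\alpha_sN_c/\pi$ per unit of rapidity, about twice the eikonal estimate.
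\end{abstract}

\section{Total cross section: what do small gluonic spots predict at asymptotic energies?}

The weakness of large-mass diffraction indicates that a gluon stays within $r_0=0.3$~fm of its source \cite{kst}. Kopeliovich \cite{source}, following work with Potashnikova, Povh and Predazzi \cite{kppp}, used this scale to obtain
\begin{equation}
\sigma^{pp}_{tot}=\tilde\sigma_0+\frac{27}{4}\,Cr_0^2\left(\frac{s}{s_0}\right)^{\Delta},
\qquad \Delta=\frac{4\alpha_s}{3\pi},
\label{old1}
\end{equation}
and, after eikonalization,
\begin{equation}
\sigma_{tot}\to2\pi r_0^2\Delta^2\ln^2(s/s_0).
\label{old2}
\end{equation}
The unitarized model correctly predicted the cross section at 7~TeV \cite{kpp}. How much of it follows from the wave function alone? In Eq.~(\ref{old1}) every further gluon is assigned the same factor as the first, and the dipole cross section is replaced by its small-size limit. Equation~(\ref{old2}) also needs a unitarization recipe, which Ref.~\cite{kpp} identifies as the weak point.

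These steps can be avoided. The JIMWLK equation \cite{jimwlk} sums the leading logarithms of energy together with multiple scattering, for any number of colors. Its mean-field form at large $N_c$ is the Balitsky--Kovchegov (BK) equation \cite{jimwlk,kov}. With a Coulomb vertex the evolution violates the Froissart bound \cite{kw}. Ferreiro, Iancu, Itakura and McLerran \cite{fiim} argued that confinement leads to a radius linear in $\ln s$, and related arguments were given for a confining kernel in \cite{gl}. Linear growth was observed with screened vertices by Avsar \cite{avsar} in a dipole Monte Carlo model, and by Schlichting and Schenke \cite{ss} in lattice solutions of the JIMWLK equation.

We know of no proof of this behavior, and of no exact expression for the rate. At finite $N_c$ there is a specific obstacle. The equations do not close, and the mean amplitude at the periphery could be dominated by rare configurations which are already saturated. Growth of the linearized mean amplitude therefore does not imply that the proton expands. Below we derive inequalities which hold configuration by configuration and settle this question.

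\section{From one gluon to the full cascade}

Up to normalization, the quark-gluon wave function of \cite{kst,source} is
\begin{equation}
\vec\psi(\vec r)=\frac{\vec r}{r^2}\,e^{-r^2/2r_0^2}.
\label{psi}
\end{equation}
We use it for every emission, by a quark or by a gluon. As in numerical work, the transverse plane is a square lattice with spacing $a$, here infinite, and $\vec\psi(0)=0$. Each site carries a Wilson line $U_x\in SU(N_c)$. The evolution variable is $\tau=\bar\alpha\ln(s/s_0)$, with $\bar\alpha=\alpha_sN_c/\pi$.

The Langevin form \cite{lm} of the JIMWLK equation has the generator
\begin{equation}
\HH=\frac{a^2}{2\pi N_c}\sum_{z,i,c}(\nabla_z^{ic})^2,\qquad
\nabla_z^{ic}U_x=i\psi^i(x-z)\,\bigl(U_xt^c-U_zt^cU_z^\dagger U_x\bigr),
\label{H}
\end{equation}
where $\tr t^ct^{c'}=\delta^{cc'}/2$. A solution is a continuous process such that $F-\int\HH F\,d\tau$ is a martingale for every smooth function $F$ of finitely many Wilson lines. Limits of finite-lattice evolutions have this property. In particular, $\partial_\tau\la F\ra=\la\HH F\ra$.

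A dipole $d=\{x,y\}$ is a pair of distinct sites. We write
\begin{equation}
S_d=\frac1{N_c}\tr U_xU_y^\dagger,\qquad A_d=1-|S_d|^2,\qquad \Gamma_d=1-\re\la S_d\ra .
\end{equation}
Here $\Gamma$ is the partial amplitude, and $A$ is proportional to the amplitude of a gluon-gluon dipole. The dipole cross section is $2a^2\sum_b\Gamma_{d+b}$. The cross section $\sigma_{tot}$ of a meson is its average over an energy independent distribution of $d$. A baryon is treated in the same way, with three quarks at distinct sites.

We make two assumptions about the target at $\tau=0$. Its field is generic, meaning that all $A_d>0$ with probability one. It is also localized, meaning that $\Gamma_d\le C_\beta(e^{-\beta|x|}+e^{-\beta|y|})$ for every $\beta$, as for a Gaussian profile. From now on $c$ and $C$ denote positive constants which do not depend on $\tau$ or $b$.

Emission at $z\ne x,y$ splits $d$ into $d_1=\{x,z\}$ and $d_2=\{z,y\}$ at the rate
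\begin{equation}
K=\frac{a^2}{2\pi}\bigl|\vec\psi(x-z)-\vec\psi(y-z)\bigr|^2,\qquad \nu_d=\sum_zK .
\end{equation}
Subscripts $1,2$ refer to these daughters. We shall use three properties of $K$.
\begin{itemize}
\item[(i)] If $\rho$ is the distance from $z$ to the nearer end, then $K\le2a^2\psi^2(\rho)/\pi$. Thus $\sum_zKe^{\beta\rho}$ is bounded uniformly in $d$ for each $\beta$, and $\nu_d\le\nu_+<\infty$.
\item[(ii)] Since $\vec\psi$ is one-to-one, $K>0$. Any dipole can be turned into any other by at most two emissions, made at the ends of the latter.
\item[(iii)] Let $e=\{0,(a,0)\}$. A dipole with an end at $x$ either equals $e+x$ or produces it at a rate bounded below, because $\vec\psi$ is one-to-one and vanishes at infinity. Hence $\nu_d\ge\nu_->0$.
\end{itemize}

The screened BFKL operator in the dipole representation \cite{dipole} is
\begin{equation}
Lg=\sum_zK\,(g_1+g_2-g).
\end{equation}
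The BK equation reads $\partial_\tau\Gamma=L\Gamma-\sum_zK\Gamma_1\Gamma_2$, and we take for it localized initial data with $0<\Gamma\le1$. Let $P_\tau(d,d')$ be the positive kernel of $e^{\tau L}$, and put $n_\tau(b)=P_\tau(e,e+b)$. Define
\begin{align}
\omega(\lambda)&=\lim_{\tau\to\infty}\frac1\tau\ln Z_\tau(\lambda),
\qquad Z_\tau(\lambda)=\sum_bn_\tau(b)\,e^{\lambda\cdot b},\label{omega}\\
\WW&=\{w\in\mathbb R^2:\ \lambda\cdot w\le\omega(\lambda)\ \text{for all }\lambda\in\mathbb R^2\}.\label{W}
\end{align}
Thus $1+\bar\alpha\,\omega(\lambda)$ is the Pomeron trajectory at imaginary momentum transfer, $t=\lambda^2$. For an isotropic $\omega$, the region $\WW$ would be a disk of radius $\min\omega(\lambda)/|\lambda|$. We denote its area by $|\WW|$ and prove three results.

\medskip\noindent
{\bf (A)} For every $N_c\ge3$ and every $a>0$, the JIMWLK cross section of a meson satisfies
\begin{equation}
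0<c\le\liminf_{\tau\to\infty}\frac{\sigma_{tot}}{\tau^2}
\le\limsup_{\tau\to\infty}\frac{\sigma_{tot}}{\tau^2}\le4|\WW|,
\label{A}
\end{equation}
with $c$ independent of the target. At $N_c=3$ the same holds for a baryon.

\medskip\noindent
{\bf (B)} For the BK equation, with any meson and any such target,
\begin{equation}
\sigma_{tot}=2|\WW|\,\bar\alpha^2\ln^2(s/s_0)\,[1+o(1)].
\label{B}
\end{equation}
For a meson, both JIMWLK limits in Eq.~(\ref{A}) tend to $2|\WW|$ as $N_c\to\infty$.

\medskip\noindent
{\bf (C)} For all sufficiently small $a$, the region $\WW$ contains the disk of radius $0.87\,r_0$ and lies inside a disk whose radius does not depend on $a$.

\section{Color algebra of three Wilson lines}

Put $V_1=U_z^\dagger U_x$, $V_2=U_y^\dagger U_z$ and $\vec k=\vec\psi(x-z)-\vec\psi(y-z)$. The flow generated by $\nabla_z^{ic}$ leaves $U_z$ fixed and turns $S$ into
$N_c^{-1}\tr\bigl(e^{-i\epsilon k^it^c}V_1e^{i\epsilon k^it^c}V_2\bigr)$.
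Differentiation in $\epsilon$ and the Fierz identity give
\begin{equation}
\HH S=\sum_zK(S_1S_2-S),\qquad |\nabla S|^2=\frac12\sum_zKq,\qquad
q=\frac{\|[V_1,V_2]\|^2}{N_c^3}.
\label{HS}
\end{equation}
The first relation is Balitsky's equation. Here $\|X\|^2=\tr X^\dagger X$ and $|\nabla F|^2=(a^2/2\pi N_c)\sum|\nabla_z^{ic}F|^2$, so that $\HH\phi(F)=\phi'\HH F+\phi''|\nabla F|^2$ for real $F$. It follows that
\begin{equation}
\HH A=\sum_zK\,(A_1+A_2-A-G-q),\qquad |\nabla A|^2\le2(1-A)\sum_zKq,
\label{HA}
\end{equation}
where
\begin{align}
G&=1-|S|^2-|S_1|^2-|S_2|^2+2\re(S^*S_1S_2)\nonumber\\
&=A_1A_2-|S-S_1S_2|^2 .
\label{G}
\end{align}
This is the Gram determinant of $U_x,U_y,U_z$, viewed as normalized vectors in $\mathbb C^{N_c^2}$. Therefore $0\le G\le A_1A_2$.

The same determinant controls the fluctuations. Let $X=V_1^\dagger-S_1^*$ and $Y=V_2-S_2$. Then $\|[X,Y]\|=\|[V_1,V_2]\|$ and
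\[
\|X\|^2=N_cA_1,\qquad \|Y\|^2=N_cA_2,\qquad \tr X^\dagger Y=N_c(S-S_1S_2).
\]
The matrix $X$ is normal, and its eigenvalues obey $|X_j-X_l|^2\le2\|X\|^2$. In its eigenbasis one reads off $\|[X,Y]\|^2\le2\|X\|^2\|Y\|^2$, which is the elementary case of the B\"ottcher--Wenzel inequality \cite{bw}. We may replace $Y$ by its component orthogonal to $X$, and obtain
\begin{equation}
q\le\frac{2G}{N_c}.
\label{q}
\end{equation}
Now let $\bar A=(A_1+A_2)/2$. In the first line of Eq.~(\ref{G}) use $|S_1S_2|\le1-\bar A$ and $|S|\le1-A/2-A^2/8$. The result is
\begin{equation}
\frac GA\le\bar A-\frac14(1-\bar A)A\le\bar A .
\label{med}
\end{equation}

For $N_c\ge3$, Eqs.~(\ref{HA}) and (\ref{q}) give
\[
\HH\ln A\ge\sum_zK\left[\frac{2\bar A}{A}-1-\frac GA\left(\frac4{3A}+\frac13\right)\right].
\]
Apply the sharper bound in Eq.~(\ref{med}) to the term $4/3A$, and the weaker one to the term $1/3$. With $D=\sum_zK(A_1+A_2)/A$ we arrive at
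\begin{equation}
\HH\ln A\ge\frac13\bigl[(1-A)D-2\nu\bigr],\qquad |\nabla\ln A|^2\le D .
\label{log}
\end{equation}
The second bound follows from $q\le2A\bar A/N_c$.

Since $\ln A\le0$ has drift at least $-2\nu_+/3$, the probability that $A$ falls from a given value to $\epsilon$ within a fixed time is $O(1/|\ln\epsilon|)$. So no $A_d$ ever vanishes. Below we average inequalities for negative powers of $A$, always at a fixed initial configuration. This is justified by stopping when one of the amplitudes involved reaches $\epsilon$, and applying Fatou's lemma as $\epsilon\to0$.

\section{Pomeron trajectory and the edge of the proton}

Positivity of $P_\tau$ gives $n_{\tau+\tau'}\ge n_\tau*n_{\tau'}$. Hence the limit (\ref{omega}) exists and $Z_\tau\le e^{\omega\tau}$. It is finite, because property (i) implies $LE_\lambda\le CE_\lambda$ for $E_\lambda(d)=e^{\lambda\cdot x}+e^{\lambda\cdot y}$. Reflection in the midpoint of $e$ shows that $n_\tau(b)=n_\tau(-b)$. Thus $\omega$ is even as well as convex, and $\omega(\lambda)\ge\omega(0)$.

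By (ii), $P_1(e,d)>0$. By (iii), $\sum_bP_1(d',e+b)e^{\lambda\cdot b}\ge cE_\lambda(d')$ uniformly in $d'$. Inserting these two unit steps into $Z_{\tau+2}$ gives
\begin{equation}
\sum_{d'}P_\tau(d,d')E_\lambda(d')\le C_{d,\lambda}\,e^{\omega(\lambda)\tau}.
\label{PE}
\end{equation}
Since $L1=\nu$, this implies $\omega(0)\ge\nu_->0$.

We also need the growth exponent along a ray $b=w\tau$. For rational $w/a$, let $f(w)$ be the supremum of $\tau^{-1}\ln n_\tau(w\tau)$ over integers $\tau$ for which $w\tau$ is a site. The convolution inequality makes $f$ concave, and $f(w)\le\omega(\lambda)-\lambda\cdot w$. Being finite, $f$ extends continuously to the plane.

The last inequality, with $\lambda$ replaced by $\lambda+b/|b|$, shows that sites with $|b|>C\tau$ are negligible in $Z_\tau(\lambda)$. The other sites number only $O(\tau^2)$, so $\omega(\lambda)=\sup_w[f(w)+\lambda\cdot w]$. Legendre inversion gives
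\begin{equation}
f(w)=\inf_\lambda\,[\omega(\lambda)-\lambda\cdot w],\qquad \WW=\{w:f(w)\ge0\}.
\label{f}
\end{equation}
The region $\WW$ is compact and convex. It contains a neighborhood of the origin, because $f(0)=\omega(0)>0$.

We can now bound the full amplitude. Both $G$ and $q$ in Eq.~(\ref{HA}) are nonnegative, so $\partial_\tau\la A\ra\le L\la A\ra$ at every $N_c$. Therefore $\la A\ra\le u$, where $u$ solves the linear equation with the same initial data. Initially $\la A\ra\le2\Gamma\le CE_{-\lambda}$, and Eq.~(\ref{PE}) gives $u_{d+b}\le Ce^{\omega(\lambda)\tau-\lambda\cdot b}$. Moreover, $G\ge0$ implies $|S_1S_2-S|\le\bar A$. Equation~(\ref{HS}) then yields
\[
|\partial_\tau\la S\ra|\le\tfrac12\sum_zK(u_1+u_2)=\tfrac12(\partial_\tau u+\nu u).
\]
Integrating and using $\omega>0$, we find
\begin{equation}
\Gamma_{d+b}(\tau)\le C_{d,\lambda}\,e^{\omega(\lambda)\tau-\lambda\cdot b}.
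\label{tail}
\end{equation}
The BK amplitude obeys the same bound, since its nonlinear term is negative.

The boundary of $(1+\epsilon)\WW$ is covered by finitely many half-planes $\lambda\cdot w>\omega(\lambda)$. Outside $(1+\epsilon)\tau\WW$ we thus have $\Gamma_{d+b}\le Ce^{-c|b|}$, and the contribution of this region to the cross section tends to zero. Inside it, $\Gamma\le2$ in general and $\Gamma\le1$ for BK. This proves the upper bounds in Eqs.~(\ref{A}) and (\ref{B}) for each dipole.

Property (i) also gives $Lg\le Cg$ for $g=e^{-|x|/r_0}+e^{-|y|/r_0}$. The same steps lead to $\Gamma_d\le Ce^{C\tau}g$, so all dipole cross sections are below a common bound $C(1+\tau^2)$. Asymptotic bounds for dipoles may therefore be averaged over the projectile.

\section{Unitarization at large $N_c$}

Introduce two functions on the unit square,
\[
h(m_1,m_2)=m_1+m_2-m_1m_2,\qquad
\tilde h(m_1,m_2)=\frac{m_1+m_2-2m_1m_2}{1-m_1m_2},
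\]
with $\tilde h(1,1)=1$. They satisfy $\max(m_1,m_2)\le\tilde h\le h$, and the partial derivatives of $\tilde h$ lie between 0 and 1. Both equations of interest lead to the closed inequality
\begin{equation}
\partial_\tau m\ge\sum_zK\bigl[(1-\kappa)\tilde h(m_1,m_2)-m\bigr],\qquad 0<m\le1,
\label{closed}
\end{equation}
understood in integrated form. For BK it holds with $m=\Gamma$ and $\kappa=0$.

For JIMWLK with $N_c>8$ it holds with $\kappa=8/N_c$ and with the \emph{harmonic} mean $m=1/\la1/A\ra$, which rare saturated configurations cannot dominate. To see this, write $h=h(A_1,A_2)$. Equations~(\ref{q}) and (\ref{med}) give $q+4(1-A)q/A\le4q/A\le\kappa h$. Together with $G\le A_1A_2$, Eq.~(\ref{HA}) implies
\[
\HH\frac1A\le\sum_zK\left[\frac1A-(1-\kappa)\frac h{A^2}\right].
\]
By the Cauchy--Schwarz inequality, $\la h/A^2\ra\ge\la1/A\ra^2/\la1/h\ra$. In terms of $O_i=1/A_i-1$,
\[
\frac1h=1+\frac{O_1O_2}{1+O_1+O_2}\le1+\frac{O_1O_2}{O_1+O_2}=\frac1{\tilde h(A_1,A_2)}.
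\]
The right side is concave in $(O_1,O_2)$, so $\la1/h\ra\le1/\tilde h(m_1,m_2)$. Equation~(\ref{closed}) follows.

Suppose that $\kappa'=\kappa(1+\nu_+/\nu_-)<1$, and let $w$ be an interior point of $(1-\kappa')\WW$. We show that every dipole has
\begin{equation}
g_d\equiv\liminf_{\tau\to\infty,\ b/\tau\to w}m_{d+b}(\tau)\ \ge\ 1-2\kappa .
\label{black}
\end{equation}
The argument follows the usual treatment of pulled fronts \cite{wein}. Since $\tilde h$ is increasing and Lipschitz, $m$ stays above any solution of the corresponding equality which starts below it.

The linearization of Eq.~(\ref{closed}) is $(1-\kappa)L-\kappa\nu$, with a kernel at least $e^{-\kappa\nu_+\tau}P_{(1-\kappa)\tau}$. By Eq.~(\ref{f}) and $\omega\ge\nu_-$, its exponent along the ray is at least
\[
(1-\kappa)f\Bigl(\frac w{1-\kappa}\Bigr)-\kappa\nu_+\ge\inf_\lambda\bigl[(1-\kappa')\omega(\lambda)-\lambda\cdot w\bigr]>0 .
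\]
We can therefore surround $w$ by a small triangle with vertices $b_j/T_j$ such that $e^{-\kappa\nu_+T_j}n_{(1-\kappa)T_j}(b_j)\ge2$.

Over a bounded time, a solution which starts from the value $\delta$ on one dipole differs from its linearization by $O(\delta^2)$. For small $\delta$ we conclude that
\[
m_{e+b}(\tau)\ge\delta\quad\Longrightarrow\quad m_{e+b+b_j}(\tau+T_j)\ge\delta .
\]
Choose $\delta\le m_e(0)$ and iterate. Then $m_{e+b}(\tau)\ge\delta$ at all nonnegative integer combinations of the three vectors $(T_j,b_j)$. Every point with large $\tau$ and $b/\tau$ near $w$ is reached from one of these by a bounded displacement, in a time between $\sum T_j$ and $2\sum T_j$. By (ii) this costs only a constant factor. Hence $g_e>0$.

Integrating Eq.~(\ref{closed}) with the factor $e^{\nu\tau}$ and applying Fatou's lemma gives
\[
g_d\ge(1-\kappa)\sum_z\frac K{\nu_d}\,\tilde h(g_1,g_2).
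\]
The function $g_d$ is translation invariant, so property (iii) shows that $g_*=\inf_dg_d$ is positive. Then $g_*\ge(1-\kappa)\,2g_*/(1+g_*)$, which is Eq.~(\ref{black}).

For BK this says that $\Gamma\to1$ throughout the interior of $\tau\WW$, and Eq.~(\ref{B}) is proved. For JIMWLK use $\la A\ra\ge m$ and average over initial configurations with Fatou's lemma. This gives $\limsup|\la S\ra|\le\sqrt{2\kappa}$ inside $(1-\kappa')\tau\WW$. In the remaining part of $\tau\WW$ we have $0\le\Gamma\le2$. Thus
\begin{equation}
\limsup_{\tau\to\infty}\left|\frac{\sigma_{tot}}{2|\WW|\tau^2}-1\right|\le2\kappa'+\sqrt{2\kappa}.
\end{equation}
The right side vanishes as $N_c\to\infty$, which completes (B).

\section{Back to three colors: can fluctuations stop the expansion?}

At $N_c=3$ the harmonic mean is of no use, and we rely on Eq.~(\ref{log}). That bound is marginal, since it gives no growth when the amplitudes are small and $A_1=A_2=A$. The growth comes from the fact that the amplitudes cannot all be equal. The argument below applies to any $N_c\ge3$.

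Let $Qg=\sum_zK(g_1+g_2-2g)$. It generates a Markov chain in which a dipole jumps to either daughter at rate $K$. Identically,
\begin{equation}
D-2\nu=2\,\frac{Q\sqrt A}{\sqrt A}+R,\qquad
R=\sum_zK\sum_{i=1,2}\Bigl(\sqrt{A_i/A}-1\Bigr)^2 .
\label{R}
\end{equation}
Note that $2A_d=\|\Pi_x-\Pi_y\|^2$, where $\Pi_x$ projects on the vector $U_x\in\mathbb C^{N_c^2}$. So $\sqrt A$ is a distance in a real Euclidean space of dimension $N_c^4$. Such a space contains at most $N_c^4+1$ mutually equidistant points.

Fix a cluster $\mathcal C$ of $N_c^4+2$ sites. By scaling and compactness, the ratio of the largest to the smallest $A_d$ in the cluster exceeds a constant greater than one. These two dipoles are linked by at most two emissions inside the cluster. Consequently there is $R_0>0$ such that, in every configuration with all $A_d>0$, every translate of $\mathcal C$ contains a dipole with $R_d\ge R_0$.

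We use this to construct weights $\mu_d>0$ on the dipoles of a finite square $\Lambda$, with $\sum\mu_d=1$, such that in every such configuration
\begin{equation}
\sum_d\mu_d\,(D_d-2\nu_d)\ge\eta>0 .
\label{gap}
\end{equation}
Freeze the configuration and run the chain $X_t$ generated by $Q$ from $e$. Averages over the chain are denoted by $\mathbb E$. Take any dipole with an end at $x$. By (i)--(iii), with probability bounded below the chain goes from it to a prescribed dipole of $\mathcal C+x$ within time $1/2$, and stays there until time 1. The Markov property then gives, for integer $T$,
\begin{equation}
\mathbb E\exp\Bigl(-\int_0^TR_{X_t}\,dt\Bigr)\le e^{-c_0T},
\label{FK1}
\end{equation}
where $c_0>0$ does not depend on the configuration.

Returning to $e$ is much less costly. Let $n^Q_T(b)$ be the probability that $X_T=e+b$. It is even in $b$, and $\sum_bn^Q_T(b)\ge c$ for $T\ge1$ by (iii). By (i), the distance of the farther end from the origin grows at a bounded mean rate. Half of the sum therefore comes from $|b|\le CT$, and
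\[
n^Q_{2T}(0)\ge\sum_bn^Q_T(b)^2\ge c'/T^2 .
\]

We can thus fix $T$, and then any sufficiently large $\Lambda$, so that the event
\[
\mathcal E=\{X_t\subset\Lambda\ \text{for }t\le T,\ \ X_T=e\}
\]
has probability at least $e^{-c_0T/4}$. Let $\mu_d$ be the mean fraction of time spent at $d$, conditional on $\mathcal E$. These weights do not depend on the Wilson lines.

Jensen's inequality and Eq.~(\ref{FK1}) give $\sum\mu R\ge3c_0/4$. For the other term in Eq.~(\ref{R}) we use the device of Donsker and Varadhan \cite{dv}. The process
\[
\sqrt{A_{X_t}}\,\exp\Bigl(-\int_0^t\frac{Q\sqrt A}{\sqrt A}(X_{t'})\,dt'\Bigr),
\]
stopped on leaving $\Lambda$, is a positive martingale. On $\mathcal E$ its prefactor returns to the initial value, so the mean of the exponential times the indicator of $\mathcal E$ is at most one. Jensen's inequality gives $\sum\mu\,Q\sqrt A/\sqrt A\ge-c_0/4$. This proves Eq.~(\ref{gap}) with $\eta=c_0/4$.

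Now let the Wilson lines evolve, and consider
\begin{equation}
\Phi=\sum_d\mu_d\ln A_d,\qquad \bar D=\sum_d\mu_dD_d .
\end{equation}
Equation~(\ref{gap}) implies $\bar D\ge\eta$ and $\sum\mu(D-2\nu)\ge\theta\bar D$, with $\theta=\eta/(\eta+2\nu_+)$. By Eq.~(\ref{log}) and convexity,
\begin{equation}
\HH\Phi\ge\frac13\Bigl(\theta\bar D-\sum_d\mu_dA_dD_d\Bigr),\qquad |\nabla\Phi|^2\le\bar D .
\label{Phi}
\end{equation}
Dipoles of $\Lambda$ with a common end satisfy $A_{d'}/A_d\le C\bar D$. By (ii), any two dipoles of $\Lambda$ then obey
\begin{equation}
|\ln A_d-\ln A_{d'}|\le2\ln(C\bar D).
\label{osc}
\end{equation}

The saturation term $\sum\mu AD$ never exceeds $2\nu_+$. It is also at most $\theta\bar D/2$ whenever $\Phi\le-M$, for a sufficiently large constant $M$. Indeed, this is immediate if $\bar D\ge4\nu_+/\theta$. Otherwise Eq.~(\ref{osc}) gives $A_d\le Ce^{\Phi}\le\theta/2$ throughout $\Lambda$. With $p=\theta/12$ we obtain
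\begin{equation}
\HH\Phi-p|\nabla\Phi|^2\ge
\begin{cases}
\theta\bar D/4-2\nu_+/3 &\text{always},\\
\theta\eta/12 &\text{if }\Phi\le-M .
\end{cases}
\label{two}
\end{equation}
Since $\HH e^{-p\Phi}=-pe^{-p\Phi}(\HH\Phi-p|\nabla\Phi|^2)$, it follows that
\begin{equation}
\HH e^{-p\Phi}\le-c_1e^{-p\Phi}+C .
\label{lyap}
\end{equation}
Thus a weak field inside the square grows back, whatever the field outside.

It remains to move the square. Let $\Phi_b$ and $\bar D_b$ refer to $\Lambda+b$, and let $b'$ be a nearest neighbor of $b$. During one unit of $\tau$ take
\[
\Phi=\Phi_b\cos^2\varphi+\Phi_{b'}\sin^2\varphi,\qquad
\bar D=\bar D_b\cos^2\varphi+\bar D_{b'}\sin^2\varphi,
\]
with $\varphi$ increasing linearly from $0$ to $\pi/2$. The first bound in Eq.~(\ref{two}) survives this averaging. The two squares share a dipole, so Eq.~(\ref{osc}) gives $|\Phi_b-\Phi_{b'}|\le C(\bar D_b^{1/2}+\bar D_{b'}^{1/2})$. The explicit time derivative carries a factor $\sin\varphi\cos\varphi$, and hence $|\partial_\tau\Phi|\le C\bar D^{1/2}$. The term $\theta\bar D/4$ absorbs this, leaving
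\[
(\partial_\tau+\HH)e^{-p\Phi}\le Ce^{-p\Phi}.
\]
Each step therefore multiplies $\la e^{-p\Phi}\ra$ by at most a constant $C_1>1$.

Move from the origin to $b$ in $j$ steps, and then wait using Eq.~(\ref{lyap}). The result is
\begin{equation}
\la e^{-p\Phi_b(\tau)}\ra\le C_1^{\,j}e^{-c_1(\tau-j)}e^{-p\Phi_0(0)}+C/c_1 .
\end{equation}
The first term tends to zero uniformly for $j\le c_1\tau/[2(c_1+\ln C_1)]$. These sites cover an area proportional to $\tau^2$. For $d\subset\Lambda$ we have $A_{d+b}^{-p\mu_d}\le e^{-p\Phi_b}$, so Jensen's inequality gives $\la A_{d+b}\ra\ge c$ in that area at large $\tau$. The constant is independent of the initial configuration, and $\Lambda$ can be chosen to contain any given $d$. Finally $\Gamma\ge\la A\ra/2$. Averaging over the target and the meson with Fatou's lemma proves the lower bound in Eq.~(\ref{A}).

For a baryon with quarks at $x,y,z$, the $S$-matrix element $B$ is the mean of $U_x\otimes U_y\otimes U_z$ in the color singlet state. It satisfies
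\begin{equation}
\tfrac38A_{xy}\le1-\re B\le2(1-\re S_{xz})+2(1-\re S_{yz}).
\label{bar}
\end{equation}
To check this, replace the three matrices by $V=U_xU_z^\dagger$, $V'=U_yU_z^\dagger$ and $1$. The upper bound is the triangle inequality for the displacement of the singlet vector under $V$ and $V'$ in turn. For the lower bound write $B=\frac13\tr[\Pi_-(V\otimes V')\Pi_-]$, where $\Pi_-$ projects on antisymmetric tensors. Then
\[
|B|^2\le\tfrac13\|\Pi_-(V\otimes V')\Pi_-\|^2=\tfrac1{12}\bigl(3+9|S_{xy}|^2\bigr)=1-\tfrac34A_{xy}.
\]
Equation~(\ref{bar}) transfers to baryons both the tail bounds of Section~4 and the lower bound above. Since $|B|\le1$, this completes (A).

\section{The speed of the edge and comparison with data}

We set $r_0=1$ and $r=|x-y|$. In this section the constants $C$ do not depend on $a\le1$.

To bound $\WW$ from outside, take $|\lambda|=1$ and $g=\min(r,1)E_\lambda$. Then
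\begin{equation}
|g_1+g_2-g|\le C\rho\,e^{\rho}E_\lambda,\qquad
K\le\frac{Ca^2}{\rho^2}\min\Bigl(1,\frac{r^2}{\rho^2}\Bigr)e^{-\rho^2/5}.
\label{dom}
\end{equation}
The bound on $K$ follows from (i) for $r\ge\rho/2$, and from the gradient of $\vec\psi$ for $r<\rho/2$. Summation over $z$ gives $Lg\le Cg$. Hence $\omega(\lambda)\le C$ for all unit $\lambda$, and $\WW$ lies in a fixed disk.

Two estimates bound $\WW$ from inside. The first comes from small dipoles. Let $L_0$ be the unscreened continuum operator, for which $L_0r=4\ln2\cdot r$ \cite{dipole}. For $g=r\chi(\xi)$ with $\xi=\ln r$, angular integration gives
\begin{equation}
L_0g=4\ln2\cdot g+r\int_{-\infty}^{\infty}d\zeta\,\frac{\chi(\xi+\zeta)-\chi(\xi)}{|\sinh\zeta|}.
\end{equation}
Take $\chi=\cos^2(\xi/\ell)$ for $|\xi|\le\pi\ell/2$, and zero elsewhere. For $|\xi|\le\pi\ell/3$ we have $\chi\ge1/4$, and the integral is at least $-C/\ell^2$. For larger $|\xi|$, convexity makes the part $|\zeta|\le\pi\ell/12$ nonnegative, and the rest is at least $-Ce^{-\pi\ell/12}\chi$. At the ends of the support the integral is strictly positive.

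Thus $L_0g>(4\ln2-\epsilon)g$ on the closed support, if $\ell$ is large. Rescale the support to $r\ll1$, and then take $a$ small. The bound on $K$ in Eq.~(\ref{dom}) controls small and large $\rho$, so $Lg$ approximates $L_0g$ uniformly there and the inequality persists. Off the support $Lg\ge0$. Equation~(\ref{PE}) now gives
\begin{equation}
\liminf_{a\to0}\omega(0)\ge4\ln2 .
\label{int}
\end{equation}
That screening does not lower the fixed-coupling intercept was found earlier for other kernels \cite{lt}.

The second estimate comes from the random walk of one end of a large dipole:
\begin{equation}
\omega(\lambda)\ge\omega_1(\lambda)\equiv\frac{a^2}{2\pi}\sum_{z}\psi^2(z)\,\bigl(e^{\lambda\cdot z}-1\bigr).
\label{walk}
\end{equation}
To derive it at fixed $a$, keep in Eq.~(\ref{PE}) only histories in which each emission moves one end by at most $\rho_0$, and $\lambda\cdot(x-y)$ stays above a large threshold. If $\rho_0$ and then the threshold are large, both the jump rates and $\nu_d$ are arbitrarily close to those of two independent walks with rates $a^2\psi^2(z)/2\pi$. The weight $e^{\lambda\cdot x}$ supplies a factor at least $e^{(\omega_1-\epsilon)\tau}$ and gives $x$ a drift along $\lambda$. With this drift the separation stays above the threshold forever with positive probability. This proves Eq.~(\ref{walk}).

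As $a\to0$, uniformly for bounded $\lambda$,
\begin{equation}
\omega_1\to\int_0^\infty\frac{d\rho}{\rho}\,e^{-\rho^2}\bigl[I_0(|\lambda|\rho)-1\bigr]
=\sum_{n\ge1}\frac{(\lambda^2/4)^n}{2n\,n!}.
\end{equation}
At $\lambda^2=10$ the first six terms sum to $2.778\ldots>4\ln2$. The ratio $\omega_1/|\lambda|$ increases along rays, because $\omega_1$ is convex and vanishes at the origin. Use Eq.~(\ref{walk}) for $\lambda^2\ge10$ and Eq.~(\ref{int}) for $\lambda^2\le10$. Since $4\ln2/\sqrt{10}=0.876\ldots$, we obtain $\omega(\lambda)\ge0.87|\lambda|$ for all $\lambda$ when $a$ is small. This proves (C).

On fine lattices the BK coefficient therefore obeys
\begin{equation}
\lim_{s\to\infty}\frac{\sigma_{tot}}{\ln^2(s/s_0)}\ge2\pi\,(0.87\,\bar\alpha\,r_0)^2 .
\label{num}
\end{equation}
With $\bar\alpha=3\alpha_s/\pi=9\Delta/4$, the right side is $3.8$ times the coefficient in Eq.~(\ref{old2}). For $\alpha_s=0.4$ and $r_0=0.3$~fm it equals $0.62$~mb, whereas Eq.~(\ref{old2}) gives $0.16$~mb and a fit to data gives about $0.28$~mb \cite{bh}.

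Thus Eq.~(\ref{old2}) is not the asymptotics of the planar leading-log cascade built on the wave function (\ref{psi}). This does not affect the success of the unitarized Eq.~(\ref{old1}) at collider energies. If the fitted coefficient is already asymptotic, it must reflect effects outside the fixed-coupling planar equation, such as the running coupling, energy conservation and color reconnection included in \cite{avsar}.

\section{Summary}

A finite gluon radius is enough to produce Froissart growth in the leading-log evolution, with no unitarization prescription. At $N_c=3$, meson and baryon cross sections lie between two multiples of $\ln^2s$. The upper bound comes from positivity of the Gram determinant of three Wilson lines. The lower bound holds because the estimated color fluctuations can at most cancel the growth, and a complete cancellation would require more equidistant Wilson lines than the group can hold.

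At large $N_c$ the eikonal speed $r_0\Delta$ is replaced by the exact expression (\ref{W}), and the cross section is given by Eq.~(\ref{B}). The estimate of \cite{fiim} corresponds to freezing $\omega(\lambda)$ at the intercept and setting $|\lambda|=2m_\pi$. Here the evolution itself selects the slope of the tail, as it does for the traveling waves in transverse momentum found by Munier and Peschanski \cite{mp}.

The Gaussian form of the vertex is not needed for the $\ln^2s$ law. Section~6 uses only the oddness of $\vec\psi$ and properties (i)--(iii), with a single $\beta>0$ in (i). Equation~(\ref{tail}) at small $|\lambda|$ already gives $\sigma_{tot}\le C\tau^2$. The two-sided bound therefore also holds, with other constants, for targets with exponential tails and for the massive vertex $m_gK_1(m_gr)\,\vec r/r$. This establishes at asymptotic energies the kind of growth observed numerically in \cite{ss}.

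These are statements about the screened JIMWLK equation, which contains no Pomeron loops, and not about full QCD. At $N_c=3$ our lower constant depends on the lattice spacing, and we have not shown that $\sigma_{tot}/\ln^2s$ converges or that the disk is completely black. The bounds on $\WW$ are uniform in the spacing, but we have not proved that $\WW$ has a continuum limit.

\end{document}
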